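\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\norm}[1]{\| #1 \|}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\minimatrix}[4]{\begin{pmatrix} #1 & #2 \\ #3 & #4 \end{pmatrix}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Example}{Example}

\begin{document}

\title{A Short Proof that Binormal Operators are Complex Symmetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia and Wogen proved that every $2\times 2$ matrix of commuting normal operators is complex symmetric, and that the corresponding statement fails for each larger size. We give a short proof that needs no measure theory, no triangularization, and no division into cases. It rests on the fact that a traceless selfadjoint $2\times 2$ matrix has scalar square. The same argument applies directly to square roots of normal operators and to operators that are algebraic of degree two.
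\end{abstract}

\maketitle

\section{Introduction}

In what follows, $\h$ is a complex Hilbert space, not necessarily separable, and $B(\h)$ is the algebra of bounded linear operators on $\h$.

\begin{Definition}
A conjugate-linear isometry $C$ of $\h$ with $C^2=I$ is called a \emph{conjugation}. An operator $T\in B(\h)$ is \emph{complex symmetric} if $T=CT^*C$ for some conjugation $C$.
\end{Definition}

Background on these operators can be found in \cite{GP,GPP}. Several proofs show that $2\times2$ scalar matrices are complex symmetric (see \cite[Ex.~6]{GP}, \cite[Cor.~3.3]{CFT}, \cite[Cor.~3]{Tener}). Garcia and Wogen \cite[Thm.~1]{GW} extended this to binormal operators, and theirs is the only earlier proof of the extension known to us. It passes to a matrix of multiplication operators by the Spectral Theorem and makes that matrix upper triangular by \cite[Thm.~7.20]{RR}. It then cuts the measure space into three pieces and finds a separate conjugation on each.

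The proof below replaces all of these steps with one maximality argument. Apart from Zorn's lemma, it uses two textbook facts. The first is Fuglede's theorem \cite{Fuglede}: a bounded operator that commutes with a normal operator $N$ also commutes with $N^*$. The second is that a selfadjoint operator $A$ has a modulus $|A|$, which satisfies $|A|^2=A^2$ and is a norm limit of real polynomials in $A^2$. We obtain the following.\medskip
\begin{enumerate}\addtolength{\itemsep}{0.5\baselineskip}
\item The theorem of Garcia and Wogen, including its sharpness (Theorem~\ref{TheoremBinormal} and Example~\ref{ExampleSharp}).

\item Their results on square roots of normal operators (Corollary~\ref{CorollaryRoot}) and on algebraic operators (Theorem~\ref{TheoremAlgebraic}), without the structure theorems \cite[Thm.~1]{RR2} and \cite[Lem.~7.1]{Brown} used in \cite{GW}.

\item As an independent supplement, a single formula for a suitable conjugation (Section~\ref{SectionFormula}).
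\end{enumerate}\medskip

The closest precedent for our method is Tener's treatment of scalar matrices through the eigenvectors of their real and imaginary parts \cite{Tener}. The correspondence between conjugations and real subspaces is standard \cite[Sect.~2.1]{GPP}, as is the exhaustion of a Hilbert space by cyclic subspaces. The relations \eqref{eq-Central} below are those of the Pauli matrices, and relations of this kind are also familiar from the study of two projections \cite{AvronSeilerSimon}.

\section{Binormal Operators and $n$-normal Operators}

\begin{Definition}
An operator is \emph{$n$-normal} if, up to unitary equivalence, it is an $n\times n$ operator matrix $(N_{ij})$ in which the $N_{ij}$ are normal and commute with one another. The $2$-normal operators are called \emph{binormal}.
\end{Definition}

Our main object is to prove:

\begin{Theorem}[Garcia--Wogen]\label{TheoremBinormal}
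Every binormal operator is complex symmetric. For each $n\geq 3$, some $n$-normal operator is not complex symmetric.
\end{Theorem}

\begin{proof}
The second assertion is Example~\ref{ExampleSharp}. For the first, we may assume that $T=(N_{ij})_{i,j=1}^2$.

\medskip
\noindent\textsc{Step 1}: \emph{Removing the trace.}
By Fuglede's theorem, the $N_{ij}$ generate a commutative unital $C^*$-algebra $\A$. Let $\Z=\{X\oplus X : X=X^*\in\A\}$. This is a norm-closed unital real algebra of selfadjoint operators, and its members commute with every $2\times2$ matrix over $\A$. Splitting off half the trace from the real and imaginary parts of $T$ gives
\begin{equation}\label{eq-Cartesian}
T=(Z_1+A)+i(Z_2+B),\qquad Z_1,Z_2\in\Z,
\end{equation}
where $A$ and $B$ are selfadjoint matrices of the form
\begin{equation*}
\minimatrix{P}{Q}{Q^*}{-P},\qquad P=P^*\in\A,\quad Q\in\A .
\end{equation*}
The square of such a matrix is $(P^2+Q^*Q)\oplus(P^2+Q^*Q)\in\Z$. Applying this to $A$, $B$, and $A+B$, we get
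\begin{equation}\label{eq-Central}
A^2,\ B^2,\ AB+BA\ \in\ \Z .
\end{equation}

\medskip
\noindent\textsc{Step 2}: \emph{Finding a real form.}
Call a real-linear subspace of $\h$ \emph{admissible} if it is invariant under $A$, $B$, and $\Z$, and the inner product takes only real values on it. By Zorn's lemma there is a maximal admissible subspace $\K$. It is closed, because its closure is admissible. Since
\begin{equation}\label{eq-Pythagoras}
\norm{x+iy}^2=\norm{x}^2+\norm{y}^2\qquad(x,y\in\K),
\end{equation}
the complex subspace $\K+i\K$ is closed as well. Its orthogonal complement $\K^\perp$ is invariant under $A$, $B$, and $\Z$, since all of these operators are selfadjoint.

Suppose that $\K^\perp\neq\{0\}$. By \eqref{eq-Central} we have $|A|\in\Z$. As $(A-|A|)(A+|A|)=0$, one of the two factors fails to be injective on $\K^\perp$. Hence there is a nonzero $v\in\K^\perp$ with $Av=\pm|A|v$. Put
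\begin{equation*}
\LL=\{(X+YB)v : X,Y\in\Z\}\subseteq\K^\perp .
\end{equation*}
The operators $X+YB$ are selfadjoint and commute with one another, so the inner product is real on $\LL$. Moreover, $\LL$ is invariant under $\Z$, and by \eqref{eq-Central} it contains
\begin{equation*}
Av=\pm|A|v,\qquad Bv,\qquad A(Bv)=(AB+BA)v\mp|A|Bv,\qquad B(Bv)=B^2v .
\end{equation*}
Since $A$ and $B$ commute with $\Z$, they therefore leave $\LL$ invariant. Thus $\K+\LL$ is admissible and contains $v\notin\K$, contrary to maximality.

It follows that $\h=\K+i\K$. By \eqref{eq-Pythagoras}, the rule $C(x+iy)=x-iy$ for $x,y\in\K$ defines a conjugation on $\h$. The selfadjoint operators $Z_1+A$ and $Z_2+B$ leave $\K$ invariant, so they commute with $C$. Now \eqref{eq-Cartesian} gives $CT^*C=T$.
\end{proof}

For sharpness we use the matrix of Halmos \cite[Prob.~159]{Halmos}, which belongs to the family in \cite[Ex.~1]{GW}. The verification is quickest if one compares the eigenspaces of $T^*T$ and $TT^*$, an idea found in \cite{GPW,ZhuLi}.

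\begin{Example}\label{ExampleSharp}
Let $D$ be any operator with $\norm{D}<1$, possibly acting on the zero space, and let
\begin{equation*}
T=\begin{pmatrix}0&1&0\\0&0&2\\0&0&0\end{pmatrix}\oplus D .
\end{equation*}
Then $T^*T=\diag(0,1,4)\oplus D^*D$ and $TT^*=\diag(1,4,0)\oplus DD^*$. Write $e_1,e_2,e_3$ for the standard basis of the first summand. If $T=CT^*C$, then $C$ maps each eigenspace of either of these two operators onto the corresponding eigenspace of the other. Since $T^*Te_2=e_2$, we get $Ce_2\in\C e_1$. Since $TT^*e_2=4e_2$, we also get $Ce_2\in\C e_3$. Hence $Ce_2=0$, which is impossible, and so $T$ is not complex symmetric. For $D=0$ on $\C^{n-3}$, the operator $T$ is an $n\times n$ scalar matrix and is therefore $n$-normal.
\end{Example}

Step 2 makes no use of the matrix form of $T$. It requires only \eqref{eq-Cartesian} and \eqref{eq-Central}, where $\Z$ is a norm-closed unital real algebra of commuting selfadjoint operators, and $A,B$ are selfadjoint and commute with $\Z$. This gives a direct proof of \cite[Cor.~3]{GW}:

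\begin{Corollary}\label{CorollaryRoot}
Every square root of a normal operator is complex symmetric.
\end{Corollary}

\begin{proof}
Suppose that $T^2$ is normal, and write $T=A+iB$ with $A,B$ selfadjoint. Let $\Z$ be the selfadjoint part of the center of the unital $C^*$-algebra generated by $T$. By Fuglede's theorem $T^2$ is central, so its real and imaginary parts $A^2-B^2$ and $AB+BA$ lie in $\Z$. Then $A^2=B^2+(A^2-B^2)$ commutes with $B$ as well as with $A$. Hence $A^2\in\Z$, and so $B^2\in\Z$. Step 2 now applies with $Z_1=Z_2=0$.
\end{proof}

\section{Algebraic Operators}

\begin{Definition}
An operator is \emph{algebraic of degree $n$} if it is annihilated by a nonzero polynomial of degree $n$ and by none of smaller degree.
\end{Definition}

Completing the square yields \cite[Thm.~2]{GW}:

\begin{Theorem}[Garcia--Wogen]\label{TheoremAlgebraic}
Every algebraic operator of degree at most two is complex symmetric. If $n$ is an integer with $3\leq n\leq\dim\h$, then some algebraic operator of degree $n$ on $\h$ is not complex symmetric.
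\end{Theorem}

\begin{proof}
If $T$ has degree at most two, then $(T-\lambda I)^2$ is a scalar for some $\lambda\in\C$. By Corollary~\ref{CorollaryRoot}, there is a conjugation $C$ with $T-\lambda I=C(T-\lambda I)^*C$, and then $T=CT^*C$. For the second assertion, let $D$ in Example~\ref{ExampleSharp} be a diagonal operator with exactly $n-3$ distinct nonzero eigenvalues $\lambda_j$, all in $(0,1)$. The minimal polynomial of $T$ is then $z^3\prod_j(z-\lambda_j)$, which has degree $n$.
\end{proof}

\section{An Explicit Conjugation}\label{SectionFormula}

Nothing above depends on this section. The proof in \cite{GW} has the merit of exhibiting a conjugation, and we show that this too can be done without triangularizing $T$ or decomposing the space.

By the Spectral Theorem, a binormal operator can be written as a matrix $T$ of multiplication operators on $L^2(\mu)\oplus L^2(\mu)$. Following \cite{GW}, we look for $C=UK$, where $K$ is pointwise complex conjugation and
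\begin{equation*}
T=\minimatrix{a}{b}{c}{d},\qquad
U=\minimatrix{\alpha}{\beta}{\beta}{-\overline{\alpha}},\qquad
\beta\text{ real},\quad |\alpha|^2+\beta^2=1 .
\end{equation*}
Any such $U$ is symmetric and unitary, so $C$ is a conjugation. Since $TC=TUK$ and $CT^*=(TU)^tK$, it suffices to make the matrix $TU$ symmetric. With $\delta=a-d$, this is the single equation
\begin{equation}\label{eq-Single}
\delta\beta=c\alpha+b\overline{\alpha}.
\end{equation}

Let $\sgn w=w/|w|$ for $w\neq0$, and let $\sgn 0=1$. Set
\begin{equation*}
\zeta=\sgn(\delta\overline{c}-\overline{\delta}b),\qquad q=c\zeta+b\overline{\zeta}.
\end{equation*}
Then $\Im(\overline{\delta}q)=\Im\big((\overline{\delta}c-\delta\overline{b})\zeta\big)=0$. (Choosing a phase to make such an expression real is a device from the usual proof of the Toeplitz--Hausdorff theorem.) Define real measurable functions $\beta,r$ and a function $\alpha$ by
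\begin{equation*}
\beta+ir=\sgn\big(\overline{\delta}q+i|\delta|^2\big),\qquad \alpha=r\zeta .
\end{equation*}
We have $|\alpha|^2+\beta^2=1$, and \eqref{eq-Single} becomes $\delta\beta=rq$. Where $\delta\neq0$, this holds because $(\beta,r)$ is proportional to $(\overline{\delta}q,|\delta|^2)$. Where $\delta=0$, we have $r=0$ and both sides vanish. Thus $T=CT^*C$.

\end{document}
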